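\documentclass[12pt,reqno]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[Slowdown on the exclusion process]{The exact cost of slowing down a random walk on the exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a random walk on $\Z$ driven by the symmetric exclusion process of rate $\gamma$, that is, by an interchange process whose particles carry one of two transition vectors. Suppose that the velocity changes sign at a density $\rho_c\in(0,1)$, and let $v>0$ be the velocity at a density $\rho>\rho_c$. For every $\gamma>0$ we prove that $X_t/t$ satisfies an annealed large deviation principle at speed $\sqrt t$. The rate function equals $\kappa\sqrt{\gamma(1-u/v)}$ for $u\in[0,v]$ and is infinite elsewhere. The constant $\kappa$ is the hydrodynamic cost of holding the density at one point at the value $\rho_c$. It depends on the walk only through $\rho_c$, and it vanishes quadratically as $\rho\downarrow\rho_c$, with an explicit prefactor. The main new tool is a rearrangement inequality: in the exclusion process, traps that move, split or come and go are never cheaper than one trap at rest.

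\bigskip
\noindent\emph{AMS subject classification (2020 MSC)}: 60K37, 60F10, 82C22, 60K35.
\end{abstract}

\maketitle

\section{Introduction, model and results}

A walker moves on $\Z$ and reads the bias of each step from a conservative particle system. It is pushed to the right where the particles are dense and to the left where they are sparse. Because mass is conserved, a sparse region of width $L$ survives for a time of order $L^2$, and it can hold the walker back for all that time. These regions are the traps of the model. We determine how likely it is that they reduce the velocity by a given amount.

\smallskip

Much of the work on this model consists in showing that traps are typically harmless. Huveneers and Simenhaus \cite{HS15} treated very fast and very slow exclusion processes. Salvi and Simenhaus \cite{SS18} extended the fast regime to interchange processes in any dimension. On $\Z$ and for every rate, Hil\'ario, Kious and Teixeira \cite{HKT20} proved a law of large numbers at all but two densities, and Conchon-Kerjan, Kious and Rodriguez \cite{CKR24} showed that these two densities coincide. The renormalization schemes in these papers overestimate traps on purpose: the deviation bound in \cite{SS18}, for instance, is $\exp(-t^{1/400})$. In the other direction, Avena, den Hollander and Redig \cite{AHR10} discovered, for a continuous-time version of the walk, that staying near the origin has a subexponential annealed cost. This slowdown places the model between static environments, where the annealed cost can be logarithmic \cite{DPZ96}, and Poisson clouds in dimension $d\ge5$, where it is linear \cite{BV24}. A full large deviation principle is known when the walker is slowed down together with the scaling parameter \cite{AJV18}. For the original model we know of no earlier determination of the cost of a slowdown.

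\smallskip

Our results have three features.
\begin{itemize}
\item[(i)] They are exact: we identify the speed $\sqrt t$ and the whole rate function.
\item[(ii)] They are not perturbative: the rate $\gamma$ is arbitrary, and so is the density $\rho>\rho_c$.
\item[(iii)] They give a critical exponent: the cost vanishes like $(\rho-\rho_c)^2$, so the associated time scale is $(\rho-\rho_c)^{-4}$. This agrees with the scaling picture proposed in \cite{Hu18}.
\end{itemize}
We do not treat higher dimensions or more than two transition vectors, and we do not determine the fluctuations at $\rho_c$.

That a static trap is optimal is known as the Pascal principle in the case of independent particles \cite{MOBC03,DGRS12,PS12}. Those proofs treat one particle at a time. Ours is macroscopic, and combines the level-set computation of Talenti \cite{Ta76} with two parabolic obstacle problems. The variational problem for an empty trap at rest appears in the physics literature \cite{MVK14}.

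\subsection{Notation, model and main results}

Attach to each edge of $\Z$ an independent Poisson clock on $\R$ of rate $\gamma>0$. Each site holds a \emph{label}, and two neighbouring labels are exchanged when their edge rings. The labels carry i.i.d.\ Bernoulli($\rho$) marks, independent of the clocks. The mark $\eta_r(x)$ found at $x$ at time $r\in\R$ is the stationary exclusion process.

Fix $0<p_0<p_1<1$ and i.i.d.\ uniform variables $U_{k,x}$. Put $X_r=0$ for $r\le0$ and, for $k\in\N$,
\[
X_{k+1}-X_k=\begin{cases}+1&\text{if }U_{k,X_k}\le p_{\eta_k(X_k)},\\-1&\text{otherwise.}\end{cases}
\]
Walks from other space-time points, or in other environments, use the same uniforms. Two walks of the same parity then stay ordered if their environments are ordered. We write $P$ for the annealed law and $P^\eta$ for the law started from the configuration $\eta$. The $\sigma$-field $\cF_r$ is generated by $\eta_r$ and by the clocks and uniforms before time $r$.

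\begin{known}[\cite{HKT20,CKR24}]\label{thm:A}
There are $\rho_c\in[0,1]$ and a strictly increasing function $v(\cdot)$ on $(0,1)$, negative below $\rho_c$ and positive above $\rho_c$, such that $X_t/t\to v(\rho)$ almost surely for every $\rho\ne\rho_c$.
\end{known}

Our standing assumption is
\begin{equation}\label{eq:ass}
0<\rho_c<\rho<1,
\end{equation}
and we write $v=v(\rho)$. The case $0<\rho<\rho_c<1$ follows by exchanging particles with holes and left with right. One has $\rho_c=1/2$ when $p_0=1-p_1$ \cite{CKR24}. By the theorem of \cite{SS18}, \eqref{eq:ass} also holds for large $\gamma$ whenever $p_0<1/2$ and the annealed drift is positive.

Let $\chi(k)=k(1-k)$ and $f(k)=k\log\frac k\rho+(1-k)\log\frac{1-k}{1-\rho}$. A \emph{trajectory} is a weakly continuous family of profiles $\mu_s:\R\to[0,1]$, $s\in[0,T]$. Its \emph{cost} is
\begin{equation}\label{eq:cost}
I_T(\mu)=\int_\R f(\mu_0)+\inf\Big\{\frac14\int_0^T\!\!\int_\R\frac{j^2}{\chi(\mu)}\ :\ \partial_s\mu=\partial_x^2\mu-\partial_xj\Big\}.
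\end{equation}
We call $j$ the control. For $0<a<\rho$ define
\[
\kappa(\rho,a):=\inf\big\{I_1(\mu):\ \mu\text{ continuous},\ \mu_s(0)\le a\text{ for all }s\in[0,1]\big\}.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass}. For every $\gamma>0$, the law of $X_t/t$ under $P$ satisfies a large deviation principle at speed $\sqrt t$ with rate function
\[
J(u)=\begin{cases}\kappa(\rho,\rho_c)\sqrt{\gamma\,(1-u/v)}&\text{if }0\le u\le v,\\+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:kappa}
We have $0<\kappa(\rho,a)<\infty$. If $a<\rho$ both tend to $\rho_c\in(0,1)$, then
\[
\kappa(\rho,a)\sim\frac{\sqrt2\,\Gamma(3/4)^2}{\pi}\,\frac{(\rho-a)^2}{\rho_c(1-\rho_c)} .
\]
\end{theorem}

The function $J$ is concave on $[0,v]$, which reflects that one long delay is cheaper than several short ones.

\subsection{Outline of the paper}

Section \ref{sec:env} concerns only the environment. Its main result is the rearrangement inequality, Proposition \ref{prop:pascal}. Section \ref{sec:walk} proves Theorem \ref{thm:main}. The Appendix contains the proof of Theorem \ref{thm:kappa}, which is independent of the rest, and two postponed lemmas.

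\section{Auxiliary results on the environment}\label{sec:env}

Constants $c,C$ may depend on $\gamma$ and on parameters fixed earlier in the argument, and may change from line to line. We write $P_s=\e^{s\partial_x^2}$ for the heat semigroup on $\R$ and $S_r=\e^{r\gamma\Delta}$ for the one on $\Z$.

We use the following properties of the cost. Since $\chi$ is concave, $I_T$ is convex. It is therefore not increased by convolution in space, or by mixing with the constant $\rho$. Convexity also shows that $a\mapsto\kappa(\rho,a)$ is convex, hence continuous. By diffusive scaling, a trap of duration $\theta$ costs $\sqrt\theta\,\kappa(\rho,a)$.

If $I_T(\mu)<\infty$, then $j$ and $\mu_0-\rho$ are square integrable. The energy estimate for the heat equation gives $\mu-\rho\in C([0,T];L^2)\cap L^2(0,T;H^1)$ and $\|\mu_s-\rho\|_2^2\le CI_T(\mu)$. If moreover $\mu$ takes values in a compact subset of $(0,1)$, then $f''=1/\chi$ gives
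\begin{equation}\label{eq:chain}
\frac{d}{ds}\int f(\mu_s)=\int\frac{j\,\partial_x\mu-(\partial_x\mu)^2}{\chi(\mu)}\le\frac14\int\frac{j^2}{\chi(\mu)} .
\end{equation}
For such $\mu$, restricting to a shorter time interval does not increase the cost. By convexity, neither does averaging over time shifts.

Put $N=\sqrt{\gamma t}$ and $\mu^N_s=N^{-1}\sum_x\eta_{st}(x)\delta_{x/N}$. We view $\mu^N$ in the Skorokhod space of measures with the vague topology. The next theorem is due to Kipnis, Olla and Varadhan \cite{KOV89} on the torus. For the line see \cite{La92,SV13}.

\begin{known}\label{thm:B}
\emph{(a)} For closed $F$, $\limsup N^{-1}\log P(\mu^N\in F)\le-\inf_FI_T$.

\emph{(b)} Let $G(s,x)$ be smooth and compactly supported in $x$. Let $\mu_0$ be smooth, with values in $(0,1)$, and equal to $\rho$ outside a compact set. Let $Q$ be the law of the exclusion process started from the product measure with profile $\mu_0(\cdot/N)$, in which a particle jumps at time $st$ from $x$ to an empty neighbour $y$ at rate $\gamma\,\e^{G(s,y/N)-G(s,x/N)}$. Under $Q$, $\mu^N$ converges in probability to the unique solution of
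\begin{equation}\label{eq:hydro}
\partial_s\mu=\partial_x^2\mu-2\partial_x\big(\chi(\mu)\partial_xG\big),
\end{equation}
and the relative entropy on $[0,Tt]$ satisfies $N^{-1}\mathrm{Ent}(Q|P)\to I_T(\mu)$.
\end{known}

We need (a) for $M$ windows at once. If the empirical measures are centred at points whose mutual distances divided by $N$ tend to infinity, then the $M$-tuple satisfies (a) with rate $\sum_iI_T(\mu^i)$. The proof of (a) gives this without change. Exponential tightness and the superexponential replacement estimate hold for each window by translation invariance. Compactly supported test functions attached to different windows eventually have disjoint supports, so the exponential martingales and the tilts of the initial product measure factorize.

\begin{proposition}[Pascal principle]\label{prop:pascal}
Let $\mu^1,\dots,\mu^M$ be trajectories on $[0,T]$, let $\delta>0$ and $0<a<\rho$, and let $\mathcal T\subset[0,T]$ be a finite union of intervals. Suppose that for every $s\in\mathcal T$ there are $i$ and $x$ with $P_{\delta^2}\mu^i_s(x)\le a$. Then
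\[
\sum_{i=1}^MI_T(\mu^i)\ge\sqrt{|\mathcal T|}\;\kappa(\rho,a).
\]
\end{proposition}

We also need three lemmas. The first is proved in Appendix \ref{app:smooth}.

\begin{lemma}\label{lem:smooth}
For $0<a<\rho$ and $\theta,\eps>0$ there are $G$ and $\mu_0$ as in Theorem \ref{thm:B}(b) such that the solution of \eqref{eq:hydro} is smooth, satisfies $\mu_s(0)\le a+\eps$ on $[0,\theta]$, and has $I_\theta(\mu)\le\sqrt\theta\,\kappa(\rho,a)+\eps$.
\end{lemma}

\begin{lemma}\label{lem:conc}
For $r'<r$, $h\ge1$, $y>0$, any site $x$ and any finite interval $B$,
\begin{align*}
P\big(|S_h(\eta_r-S_{r-r'}\eta_{r'})(x)|\ge y\,\big|\,\cF_{r'}\big)&\le2\e^{-cy^2\sqrt h},\\
P\Big(\Big|\sum_{z\in B}(\eta_r-S_{r-r'}\eta_{r'})(z)\Big|\ge y|B|\,\Big|\,\cF_{r'}\Big)&\le2\e^{-cy^2|B|},
\end{align*}
where $c$ depends only on $\gamma$.
\end{lemma}

Given $t$ and $\delta\in(0,1)$, define the \emph{macroscopic density}
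\[
\bar\eta_r:=S_H\eta_{r-H},\qquad H:=\lfloor\delta^2t\rfloor .
\]

\begin{lemma}\label{lem:reg}
For $A,\eps,\delta>0$ there are $K,L\in\N$ such that, for large $t$, the following hold outside an event of probability $\e^{-A\sqrt t}$, for all integers $r_0\in[0,t]$.
\begin{itemize}
\item[(i)] $|\bar\eta_r(x)-\bar\eta_{r_0}(x)|\le\eps$ for all real $r\in[r_0,r_0+2t/K]$ and $|x|\le2t$.
\item[(ii)] The set $\{|x|\le2t:|\bar\eta_{r_0}(x)-\rho|>\eps\}$ is covered by $L$ intervals of length $\sqrt t$.
\end{itemize}
\end{lemma}

\subsection{Proof of Lemmas \ref{lem:conc} and \ref{lem:reg}}

Let $\langle\cdot,\cdot\rangle$ be the scalar product on $\Z$ and $\nabla$ the discrete gradient. For summable $g$, the process $w\mapsto\langle S_{r-w}g,\eta_w\rangle$ is a martingale on $[r',r]$. Its jumps are at most $\|\nabla g\|_\infty$, and its bracket is at most $\gamma\int_0^\infty\|\nabla S_wg\|_2^2\,dw=\|g\|_2^2/2$. Lemma \ref{lem:conc} is Freedman's inequality \cite{Fr75} for $g=S_h(x,\cdot)$ and for $g=\mathbf 1_B/|B|$. Only $y\le1$ matters.

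For Lemma \ref{lem:reg}(i) take $g=S_H(x,\cdot)$. The process $\langle g,\eta_r\rangle$ has drift and jumps at most $C/H$, and its bracket grows at rate at most $CH^{-3/2}$. Over a time $2t/K$ the drift contributes at most $\eps/2$ if $K$ is large. By the maximal form of Freedman's inequality, the martingale exceeds $\eps/2$ with probability at most $2\exp(-c\eps^2K\delta^3\sqrt t)$. Sum over $x$ and $r_0$.

If (ii) fails, there are $\lceil L/2\rceil$ points $x_i$, at mutual distances at least $\sqrt t$, where $\bar\eta_{r_0}-\rho$ exceeds $\eps$ in modulus with the same sign. The function $g=\sum_iS_H(x_i,\cdot)$ satisfies $\|g\|_2^2\le CL/\sqrt H$. Since $\eta_{r_0-H}$ has product law, Hoeffding's inequality bounds the probability by $2\exp(-c\eps^2L\delta\sqrt t)$. The number of choices is polynomial in $t$. \qed

\subsection{Proof of Proposition \ref{prop:pascal}}

Symmetric rearrangement alone may increase the cost, because a trap made of many small pieces can be created and destroyed faster than a single one. We introduce a smaller, relaxed cost that rearrangement does not increase. We then deepen the rearranged trajectory until the two costs agree.

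\smallskip
\noindent\emph{Step 1: the relaxed cost.}
Let $\mathcal W$ be the set of functions $m(s,y)$ on $[0,T]\times\R_+$ in $H^1(0,T;L^2)\cap L^2(0,T;H^2\cap H^1_0)$ such that $\rho-m_y$ takes values in a compact subset of $(0,1)$. Subscripts on $m$ denote derivatives. Extending $m$ to an odd function of $y$ gives the even trajectory $\mu=\rho-m_y$, with control $j=m_s-m_{yy}$. Its cost is
\[
\mathcal I(m)=F(0)+\frac12\int_0^T\!\!\int_0^\infty\frac{(m_s-m_{yy})^2}{\chi(\rho-m_y)},\qquad F(s):=2\int_0^\infty f(\rho-m_y(s,y))\,dy .
\]
Put $R_\pm(b,z)=(b\mp z)^2-(|b|-|z|)_+^2\ge0$ and define
\begin{equation}\label{eq:relaxed}
\mathcal J(m):=F(0)+\frac12\iint\frac{R_+(m_s,m_{yy})}{\chi(\rho-m_y)}=F(T)+\frac12\iint\frac{R_-(m_s,m_{yy})}{\chi(\rho-m_y)} .
\end{equation}
The two expressions agree because $R_--R_+=4bz$ and, by \eqref{eq:chain}, $F'=-2\int m_sm_{yy}/\chi$. Outside $\mathcal W$ we define $\mathcal J$ by the first expression. Clearly $\mathcal J(m)=\mathcal I(m)$ if $|m_s|\le|m_{yy}|$ almost everywhere. Checking the cases $|b|\le|z|$, $b>|z|$ and $b<-|z|$ gives
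\begin{equation}\label{eq:min}
R_+(b,0)=0,\qquad R_+(b,z)=|z|\min_{A\ge|z|}\frac{(b+A)^2}{A}\quad(z<0).
\end{equation}

\smallskip
\noindent\emph{Step 2: rearrangement in space.}
We may assume that $I:=\sum_iI_T(\mu^i)<\infty$ and $|\mathcal T|>0$. Regard the $\mu^i$ as one trajectory $\mu$ on a disjoint union of $M$ lines. For small $\lambda>0$ put $\nu=(1-\lambda)P_{\delta^2}\mu+\lambda\rho$, with the correspondingly smoothed control $j$. The cost of $\nu$ is at most $I$, and its values lie in a compact subset of $(0,1)$. The profiles $\nu_s$ are smooth and uniformly Lipschitz, they tend to $\rho$ at infinity uniformly in $s$, and $\nu-\rho\in H^1(0,T;L^2)$.

For small $\eps>0$ let $q_s=(\rho-\eps-\nu_s)_+$. These functions are supported in a fixed compact set. Define
\[
m(s,y)=\frac12\sup_{|V|=2y}\int_Vq_s .
\]
Then $m_y(s,|\cdot|)$ is the symmetric decreasing rearrangement of $q_s$. It is uniformly Lipschitz and has bounded support. Also $|m(s,y)-m(s',y)|\le C\|\nu_s-\nu_{s'}\|_2$, and
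\begin{equation}\label{eq:slope}
m_y(s,0)=\max q_s\ge\rho-a-\lambda-\eps\qquad(s\in\mathcal T).
\end{equation}
We claim that
\begin{equation}\label{eq:talenti}
\mathcal J(m)\le(1+C_\lambda\eps)\,I .
\end{equation}
By equimeasurability, $F(0)=\int f(\rho-q_0)\le\int f(\nu_0)$. For the dynamical term fix $s$ and a regular value $k<\rho-\eps$ in the range of $\nu_s$. The set $V=\{\nu_s<k\}$ has finitely many boundary points $x_l$, and at least two. Put $y=|V|/2$ and $D=\sum_l|\partial_x\nu(x_l)|$. Then $\rho-m_y=k+\eps$ and, by the Cauchy--Schwarz inequality,
\[
|m_{yy}|=2\Big(\sum_l|\partial_x\nu(x_l)|^{-1}\Big)^{-1}\le D/2 .
\]
We have $m(s',y)\ge\frac12\int_V(\rho-\eps-\nu_{s'})$ for all $s'$, with equality at $s'=s$. Hence, for almost every such $(s,y)$,
\[
2m_s=-\int_V\partial_s\nu=-D+\sum_l\pm j(x_l).
\]
Taking $A=D/2$ in \eqref{eq:min} gives
\[
\frac{R_+(m_s,m_{yy})}{|m_{yy}|}\le\frac{\big(\sum_l|j(x_l)|\big)^2}{2D}\le\frac12\sum_l\frac{j(x_l)^2}{|\partial_x\nu(x_l)|}.
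\]
Now change variables by $dk=|m_{yy}|\,dy$. The set where $m_{yy}=0$ contributes nothing, and critical values form a null set by Sard's theorem. The coarea formula and $\chi(k)\le(1+C_\lambda\eps)\chi(k+\eps)$ give
\[
\frac12\int_0^\infty\frac{R_+(m_s,m_{yy})}{\chi(\rho-m_y)}\,dy\le\frac{1+C_\lambda\eps}{4}\int\frac{j^2}{\chi(\nu)}\,dx,
\]
which proves \eqref{eq:talenti}.

\smallskip
\noindent\emph{Step 3: rearrangement in time.}
By \eqref{eq:min}, $R_+(\beta b,z)\le\beta R_+(b,z)$ for $\beta\ge1$ and $z\le0$. So running $m$ faster on a time interval does not increase $\mathcal J$. Run it $\beta$ times faster outside $\mathcal T$. The new time horizon $T'$ is at least $|\mathcal T|$, and \eqref{eq:slope} holds outside a set of times of measure at most $T/\beta$.

Next multiply $m$ by $\zeta(y/R)$, where $\zeta$ is smooth, compactly supported and equal to $1$ near $0$. For large $R$ this changes $m$ only where $m$ does not depend on $y$. Since $R_+(b,z)\le4|bz|+4z^2$, it increases $\mathcal J$ by $O(1/R)$. The result, still called $m$, belongs to $\mathcal W$ with horizon $T'$.

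\smallskip
\noindent\emph{Step 4: two obstacle problems.}
By the $L^2$ theory of the parabolic obstacle problem \cite{Br72}, there is a function $\hat m$ in the same Sobolev class as $m$ such that
\[
\hat m(0,\cdot)=m(0,\cdot),\quad\hat m\ge m,\quad\hat m_s\ge\hat m_{yy},\quad\hat m_s=\hat m_{yy}\ \text{ a.e.\ on }\{\hat m>m\}.
\]
Bounds $-L'\le m_y\le L$ with $L,L'\ge0$ pass to $\hat m$. Indeed, the comparison principle first gives $-L'y\le\hat m\le Ly$. It then applies to $\hat m$ and its translates $\hat m(s,y+z)-Lz$ and $\hat m(s,y+z)+L'z$. Thus $\hat m\in\mathcal W$.

Almost everywhere on $\{\hat m=m\}$, the derivatives in $s$, $y$ and $yy$ of the two functions coincide. Off this set $R_+(\hat m_s,\hat m_{yy})=0$. The first expression in \eqref{eq:relaxed} therefore gives $\mathcal J(\hat m)\le\mathcal J(m)$.

Repeat the construction backwards in time, with obstacle $\hat m$. We obtain $\tilde m\in\mathcal W$ with $\tilde m\ge\hat m$ and the same value at time $T'$. It satisfies $-\tilde m_s\ge\tilde m_{yy}$, with equality a.e.\ on $\{\tilde m>\hat m\}$. The second expression in \eqref{eq:relaxed} gives $\mathcal J(\tilde m)\le\mathcal J(\hat m)$. On $\{\tilde m=\hat m\}$ both $\tilde m_s\ge\tilde m_{yy}$ and $-\tilde m_s\ge\tilde m_{yy}$ hold a.e. Hence $|\tilde m_s|\le|\tilde m_{yy}|$ almost everywhere, and
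\[
\mathcal I(\tilde m)=\mathcal J(\tilde m)\le(1+C_\lambda\eps)I+O(1/R).
\]

\smallskip
\noindent\emph{Step 5: conclusion.}
Since $\tilde m\ge m$ and both vanish at $y=0$, the function $\tilde m$ also satisfies $\tilde m_y(s,0)\ge\rho-a-\lambda-\eps$, outside a set of times of measure $T/\beta$. Average the trajectory $\rho-\tilde m_y$ over time shifts in $[0,w]$. This does not increase the cost. The average is continuous, because $\tilde m_y\in L^2(0,T';H^1)$. It lasts at least $|\mathcal T|-w$, and at the origin it is at most $a+\lambda+\eps+T/(\beta w)$. Therefore
\[
\sqrt{|\mathcal T|-w}\;\kappa\Big(\rho,\,a+\lambda+\eps+\frac T{\beta w}\Big)\le(1+C_\lambda\eps)I+O(1/R).
\]
Let $R\to\infty$, then $\beta\to\infty$, then $w,\eps\to0$, and finally $\lambda\to0$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:walk}

Since $J$ is continuous and strictly decreasing on $[0,v]$, Theorem \ref{thm:main} is equivalent to the following statement.

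\begin{proposition}\label{prop:main}
Assume \eqref{eq:ass}. For every $\eps>0$ and $u\in(0,v)$,
\begin{align}
\lim_{t\to\infty}t^{-1/2}\log P\big(X_t/t\notin[-\eps,v+\eps]\big)&=-\infty,\label{eq:outside}\\
\lim_{t\to\infty}t^{-1/2}\log P(X_t\le ut)&=-J(u).\label{eq:inside}
\end{align}
\end{proposition}

\subsection{Outline of the proof}

Lemma \ref{lem:finite} shows that over a finite time the walker moves with the velocity prescribed by the density around it. Lemma \ref{lem:scales} shows that this local density is almost always close to the macroscopic one. Together they imply that the walker loses time only while the macroscopic density drops to $\rho_c$ somewhere. Proposition \ref{prop:pascal} bounds the probability of this event. For the lower bound we build one trap at rest and check that it holds the walker. We also use the following fact, proved in Appendix \ref{app:cont}.

\begin{lemma}\label{lem:cont}
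The function $v(\cdot)$ is continuous on $(\rho_c,1)$.
\end{lemma}

\subsection{A finite-size estimate}

From now on $h=h(n):=\lfloor n^{1/10}\rfloor$.

\begin{lemma}\label{lem:finite}
Let $\rho'\in(0,1)\setminus\{\rho_c\}$ and $\eps>0$. For all large $n$, if $S_h\eta\ge\rho'+\eps$ on $[-4n,4n]$, then
\[
P^\eta\big(X_n\ge(v(\rho')-\eps)n\big)\ge1-\eps,\qquad\text{and hence}\qquad E^\eta[X_n]\ge(v(\rho')-3\eps)n .
\]
The corresponding upper bounds on $X_n$ hold if $S_h\eta\le\rho'-\eps$ on $[-4n,4n]$.
\end{lemma}

\begin{proof}
We use the coupling of Baldasso and Teixeira \cite{BT18}; see also \cite{CKR24}. Let $\eta'$ be a stationary exclusion process of density $\rho'$. In this proof, particles are labels with mark $1$. From time $h$ on we perform $h$ rounds of duration $h^2$, ending at time $n_0=h+h^3=o(n)$.

Cover $[-3n,3n]$ by disjoint boxes of length $h$. By Lemma \ref{lem:conc} and Hoeffding's inequality, with probability $1-o(1)$ every box contains more particles of $\eta$ than of $\eta'$ at the start of every round. At those times, pair each $\eta'$-particle with a distinct $\eta$-particle in its box, pairing particles that share a site with each other. A pair that shares a site is \emph{merged}. Let $\eta'$ use the clocks of $\eta$ on edges that touch a merged pair, and independent clocks elsewhere. Both marginals are exclusion processes, and merged pairs stay merged.

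The members of an unmerged pair never share a clock, so they move as independent walks until they meet. They merge within the round with probability at least $c>0$. Each particle moves as a simple random walk, so with probability $1-o(1)$ no relevant particle travels a distance $n$ before time $n$. A union bound gives $\eta_{n_0}\ge\eta'_{n_0}$ on $[-2n,2n]$ with probability $1-o(1)-Cn(1-c)^h$.

After time $n_0$ use common clocks. With probability $1-o(1)$ the order persists on $[-n,n]$ until time $n$. Then $X$ stays to the right of the walk in $\eta'$ started at time $n_0$ from $-n_0$. Theorem \ref{thm:A} applies to that walk. For the upper bounds, exchange the roles of $\eta$ and $\eta'$.
\end{proof}

\subsection{From the local to the macroscopic density}

For $r\in n\N$ put
\[
\Delta_r:=\max_{|x-X_r|\le4n}|S_h\eta_r(x)-\bar\eta_r(x)| .
\]

\begin{lemma}\label{lem:scales}
For $A,\eps>0$ there are $n_1,\delta_1>0$, independent of $\rho$, such that for $n\ge n_1$, $\delta\le\delta_1$ and large $t$,
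\[
P\Big(\frac nt\sum_{r\in n\N,\ r<t}\Delta_r>\eps\Big)\le\e^{-A\sqrt t}.
\]
\end{lemma}

\begin{proof}
Choose integers $0=a_0<a_1=h<\dots<a_M=H$ with $2\le a_{i+1}/a_i\le4$ for $i\ge1$, and put $h_i=h+a_i$. Telescoping,
\[
S_h\eta_r-\bar\eta_r=\sum_{i<M}S_{h_i}\big(\eta_{r-a_i}-S_{a_{i+1}-a_i}\eta_{r-a_{i+1}}\big)+O(h/H).
\]
Let $b_i$ be the least multiple of $n$ that is at least $a_{i+1}$. Let $D^i_r$ be the maximum modulus of the $i$-th term over the sites within distance $b_i+4n$ of $X_{r-b_i}$. Then $\Delta_r\le\sum_iD^i_r+O(h/H)$.

The sites in this maximum are $\cF_{r-b_i}$-measurable, and there are at most $Ch_i^{10}$ of them. So Lemma \ref{lem:conc} gives
\[
E\big[\exp\big(c\sqrt{h_i}\,(D^i_r)^2\big)\,\big|\,\cF_{r-b_i}\big]\le Ch_i^{10}.
\]
Iterate this along each residue class of $r$ modulo $b_i$, and apply H\"older's inequality to the $b_i/n$ classes. For any $\eps_i>0$ we obtain
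\[
P\Big(\frac nt\sum_r(D^i_r)^2>\eps_i^2\Big)\le\exp\Big(-\frac t{b_i}\big(c\sqrt{h_i}\,\eps_i^2-C\log h_i\big)\Big).
\]
Take $\eps_i=h_i^{-1/5}+\eps'(h_i/H)^{1/8}$. For large $n$ the logarithm is negligible. If $h_i<n$, the bound is at most $\e^{-ct/n}$. If $h_i\ge n$, then $b_i\le5h_i$ and the bound is at most $\exp(-c\eps'^2\sqrt t/\delta)$. There are $O(\log t)$ indices, and $\sum_i\eps_i\le C(h^{-1/5}+\eps')$. Choose $\eps'$ small, then $n$ large and $\delta$ small, and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The upper bounds}

Fix $\alpha>0$ with $\rho_c+4\alpha<\rho<1-\alpha$. Put $v_\pm=v(\rho\pm\alpha)$ and $v_0=v(\rho_c+\alpha)>0$. Fix a large $A$ and $\eps<\min(\alpha/2,v_0/6)$. Choose $n$ and $\delta$ so that Lemma \ref{lem:finite} holds at the densities $\rho\pm\alpha$ and $\rho_c+\alpha$, and Lemma \ref{lem:scales} holds with tolerance $\eps\alpha/6$. Take $K$ and $L$ from Lemma \ref{lem:reg} with tolerance $\alpha/6$.

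Cut time into $K$ blocks at the times $r_i=n\lfloor it/(Kn)\rfloor$. Call the block $[r_i,r_{i+1})$ \emph{jammed} if $\bar\eta_{r_i}(x)\le\rho_c+2\alpha$ for some $|x|\le2t$. Let $\Theta$ be the fraction of jammed blocks. We first show that, outside an event of probability $3\e^{-A\sqrt t}$,
\begin{equation}\label{eq:drift}
(v_--3\eps)(1-\Theta)-C_\alpha\eps\ \le\ X_t/t\ \le\ v_++C_\alpha\eps .
\end{equation}

Let $B_i=\{|x|\le2t:|\bar\eta_{r_i}(x)-\rho|>\alpha/6\}$. Let $\varphi_i:\Z\to[0,1]$ be $t^{-1/2}$-Lipschitz, equal to $1$ within distance $\sqrt t$ of $B_i$, and equal to $0$ beyond distance $2\sqrt t$. Put
\[
w_i=1-\varphi_i\ \text{ if the block is jammed},\qquad w_i=1+2\varphi_i/v_0\ \text{ otherwise}.
\]
Let $W_i$ be the primitive of $w_i$ vanishing at $0$. These functions are $\cF_{r_i}$-measurable. Under Lemma \ref{lem:reg}(ii) we have $|W_i(x)-x|\le C\sqrt t$. Moreover
\[
W_i(X_{r+n})-W_i(X_r)=w_i(X_r)(X_{r+n}-X_r)+O(n^2/\sqrt t).
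\]

Call a time $r\in n\N$ in the $i$-th block \emph{regular} if $\Delta_r\le\alpha/6$ and $|\bar\eta_r-\bar\eta_{r_i}|\le\alpha/6$ on $[-2t,2t]$. This event is in $\cF_r$. Outside the exceptional events of Lemmas \ref{lem:reg} and \ref{lem:scales}, at most $\eps t/n$ times are irregular. Let $d_r=E[X_{r+n}-X_r|\cF_r]/n$. At a regular time, Lemma \ref{lem:finite} gives two facts.
\begin{itemize}
\item If $\varphi_i(X_r)<1$, then $|S_h\eta_r-\rho|\le\alpha/2$ within distance $4n$ of $X_r$. Hence $0<v_--3\eps\le d_r\le v_++3\eps$.
\item If the block is not jammed, then $d_r\ge v_0-3\eps\ge v_0/2$.
\end{itemize}
Therefore $w_i(X_r)d_r\ge0$ in jammed blocks, and $w_i(X_r)d_r\ge v_--3\eps$ in the others. At irregular times $|w_id_r|\le1+2/v_0$. Sum over $r$. By Azuma's inequality the martingale part exceeds $\eps t$ with probability at most $2\e^{-ct/n}$. This proves the lower bound in \eqref{eq:drift}. The upper bound follows in the same way, using $w_i=1-\varphi_i$ in every block.

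By Lemma \ref{lem:cont}, $v_\pm\to v$ as $\alpha\to0$. Since $A$ is arbitrary, \eqref{eq:drift} proves \eqref{eq:outside}.

Now let $u\in(0,v)$. When \eqref{eq:drift} holds, $X_t\le ut$ implies
\[
\Theta\ge\theta:=1-\frac{u+C_\alpha\eps}{v_--3\eps}.
\]
Under Lemma \ref{lem:reg}(i), each jammed block then has a site $x_i\in[-2t,2t]$ such that $\bar\eta_r(x_i)\le\rho_c+3\alpha$ for all $r\in[it/K,(i+1)t/K]$. The number of choices of these blocks and sites is polynomial in $t$. It is therefore enough to bound the probability for the most likely choice.

Along a subsequence, the set of blocks is fixed and all the ratios $(x_i-x_l)/N$ converge in $[-\infty,\infty]$. Group the sites whose limiting distance is finite, and centre one empirical measure at each group, with time counted from $-H$. By the local limit theorem, these measures lie for large $t$ in a closed set of the form
\[
P_{\delta^2}\mu^{g(i)}_s(y_i)\le\rho_c+4\alpha\quad\text{for all chosen $i$ and }s\in\big(\tfrac iK,\tfrac{i+1}K\big).
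\]
Here $g(i)$ is the group of $x_i$ and $y_i$ its limiting position in the group. The time intervals have total length at least $\theta$. Theorem \ref{thm:B}(a) for several windows and Proposition \ref{prop:pascal} give
\[
\limsup_{t\to\infty}t^{-1/2}\log P(X_t\le ut)\le-\min\big\{A,\ \sqrt{\gamma\theta}\,\kappa(\rho,\rho_c+4\alpha)\big\}.
\]
Let $A\to\infty$, then $\eps\to0$, then $\alpha\to0$. This is the upper bound in \eqref{eq:inside}.

\subsection{The lower bound}

Fix $u\in(0,v)$ and small $\eps,\alpha>0$. Put
\[
t_0=\lfloor(u/v-2\eps)t\rfloor,\qquad x_0=\lfloor(u-\eps v)t\rfloor,\qquad\theta=1-u/v+3\eps .
\]
Lemma \ref{lem:smooth} provides $G$ and $\mu$ with $\mu_s(0)\le\rho_c-5\alpha$ on $[0,\theta]$ and
\[
I_\theta(\mu)\le\sqrt\theta\,\kappa(\rho,\rho_c-6\alpha)+\alpha .
\]
Choose $d>0$ such that $\mu\le\rho_c-4\alpha$ on $[0,\theta]\times[-2d,2d]$.

Define a law $Q$ as follows. From time $t_0$ on, the environment is the process of Theorem \ref{thm:B}(b), centred at $x_0$. Before $t_0$, it is obtained by running the usual clocks backwards from $\eta_{t_0}$. The uniforms are unchanged. By reversibility, $\mathrm{Ent}(Q|P)=N(I_\theta(\mu)+o(1))$. We show that $Q(X_t\le ut)\to1$. In the next three paragraphs, events hold with $Q$-probability tending to $1$.

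\smallskip
\emph{The walker is behind the trap.} Couple $\eta_{t_0}$ with an equilibrium configuration that differs from it only within distance $CN$ of $x_0$. The labels concerned stay within $t^{2/3}$ of $x_0$ during $[0,t_0]$. By Theorem \ref{thm:A}, the equilibrium walk stays below $x_0-\eps vt/2$ until time $t_0$. It never meets these labels, so it coincides with $X$. Let $\delta^2<\eps v/4$ and $t_1=t_0+H$. Then $X_{t_1}\le x_0-\eps vt/4$.

\smallskip
\emph{The trap is present on small scales.} Now let $n=\lfloor t^{1/10}\rfloor$ and $h=h(n)$. Under $Q$ the jump rates are $\gamma+O(1/N)$. For $g=S_h(x,\cdot)$, the process $\langle S_{r-w}g,\eta_w\rangle$ on $[r-H,r]$ thus has total drift at most
\[
\frac CN\int_0^H\|\nabla S_wg\|_1\,dw\le C\delta .
\]
Its martingale part obeys the bound of Lemma \ref{lem:conc}. By a union bound, for all integers $r\in[t_1,t]$ and $|x-x_0|\le dN$,
\[
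S_h\eta_r(x)\le S_{h+H}\eta_{r-H}(x)+C\delta+\alpha/4 .
\]
By Theorem \ref{thm:B}(b), the first term on the right is uniformly close to a value of $P_{\delta^2}\mu_s$ on $[-d,d]$. Choosing $\delta$ small, we obtain
\begin{equation}\label{eq:barrier}
S_h\eta_r(x)\le\rho_c-2\alpha\qquad\text{for all such $r$ and $x$.}
\end{equation}

\smallskip
\emph{The walker does not cross the trap.} In a space-time box of side $10n$, the perturbed and unperturbed dynamics can be coupled to use the same clocks, except with probability $O(n^2/N)=o(1)$. So Lemma \ref{lem:finite}, at density $\rho_c-\alpha$, applies under $Q$. It gives
\[
E_Q[X_{r+n}-X_r|\cF_r]\le-cn
\]
whenever $|X_r-x_0|\le dN/2$ and \eqref{eq:barrier} holds at time $r$. A crossing of $[x_0-dN/2,x_0+dN/2]$ from left to right contains $l\ge dN/(2n)$ consecutive such steps whose sum is nonnegative. For a given $l$ and starting time, Azuma's inequality bounds the probability of this by $\e^{-cl}$. The sum over both tends to $0$. Hence $X_t\le x_0+dN\le ut$.

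\smallskip
The entropy inequality $\log P(E)\ge-(\mathrm{Ent}(Q|P)+\log2)/Q(E)$ now gives
\[
\liminf_{t\to\infty}t^{-1/2}\log P(X_t\le ut)\ge-\sqrt\gamma\,\big(\sqrt\theta\,\kappa(\rho,\rho_c-6\alpha)+\alpha\big).
\]
Letting $\eps,\alpha\to0$ completes the proof of Proposition \ref{prop:main}. \qed

\appendix
\section{}

\subsection{Proof of Theorem \ref{thm:kappa}}

Let $g_s$ be the kernel of $P_s$. For a probability density $\lambda$ on $[0,1]$ put
\[
\Phi_s=\int_0^1\lambda(s')g_{|s-s'|}\,ds',\qquad\Psi_s=\int_s^1\lambda(s')g_{s'-s}\,ds' .
\]
Then $\Phi_0=\Psi_0$ and $\partial_s\Phi=\partial_x^2\Phi-2\partial_x^2\Psi$. Differentiating $\|\Psi_s\|_2^2$ gives
\[
\mathcal E(\lambda):=\iint\frac{\lambda(s)\lambda(s')}{\sqrt{4\pi|s-s'|}}\,ds\,ds'=\|\Psi_0\|_2^2+2\int_0^1\|\partial_x\Psi_s\|_2^2\,ds .
\]
Let $\lambda_*$ be proportional to $(s(1-s))^{-1/4}$. We recall the classical identity
\[
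\int_0^1|s-s'|^{-1/2}(s'(1-s'))^{-1/4}\,ds'=\sqrt2\,\pi\qquad(0\le s\le1).
\]
For $\lambda=\lambda_*$ it shows that $\Phi_s(0)$ is constant on $[0,1]$, with value
\[
\mathcal E_*:=\mathcal E(\lambda_*)=\frac{\pi}{2\sqrt2\,\Gamma(3/4)^2}.
\]
Moreover $\Phi$ is continuous and $0\le\Phi\le\mathcal E_*$. The trajectory $\rho-(\rho-a)\Phi/\mathcal E_*$ is therefore admissible and takes values in $[a,\rho]$. Hence
\[
\kappa(\rho,a)\le\frac{(\rho-a)^2}{2\mathcal E_*\min_{[a,\rho]}\chi}.
\]

Conversely, let $\mu$ be admissible with finite cost $I$, and let $\lambda$ be smooth. Duhamel's formula gives
\[
\rho-a\le\int_0^1\lambda(s)(\rho-\mu_s(0))\,ds\le\int|\mu_0-\rho|\Psi_0+\iint|j\,\partial_x\Psi| .
\]
Put $\tilde\chi(k)=\chi(\rho)+|k-\rho|$. Then $\chi\le\tilde\chi$ and $f(k)\ge(k-\rho)^2/(2\tilde\chi(k))$. By the Cauchy--Schwarz inequality and $\|\mu_s-\rho\|_2^2\le CI$,
\[
(\rho-a)^2\le2I\Big(\int\tilde\chi(\mu_0)\Psi_0^2+2\iint\tilde\chi(\mu)(\partial_x\Psi)^2\Big)\le2I\big(\chi(\rho)\mathcal E(\lambda)+C_\lambda\sqrt I\big).
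\]
So $\kappa>0$. Letting $\rho-a\to0$ and then $\lambda\to\lambda_*$ gives $\kappa\sim(\rho-a)^2/(2\mathcal E_*\chi(\rho_c))$. \qed

\subsection{Proof of Lemma \ref{lem:smooth}}\label{app:smooth}

Take a nearly optimal continuous trajectory on a time interval slightly longer than $\theta$. Replace it by its even part, mix it slightly with $\rho$, convolve it in space with a narrow heat kernel, and average it over time shifts with a smooth weight. None of these operations increases the cost, and together they raise the value at the origin by at most $\eps/2$. The trajectory now takes values in a compact subset of $(0,1)$. The control $j$ is odd, and $j$ and $\mu_0-\rho$ are smooth with all derivatives in $L^2$.

Multiply $j$ and $\mu_0-\rho$ by an even cutoff $\zeta(x/R)$ and solve the linear equation in \eqref{eq:cost} again. As $R\to\infty$ the solution converges uniformly, and the costs converge. Define $G$ by $\partial_xG=j/(2\chi(\mu))$. The right side is odd and compactly supported, so $G$ can be taken compactly supported. \qed

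\subsection{Proof of Lemma \ref{lem:cont}}\label{app:cont}

We use the idea, from \cite{HKT20}, that a ballistic walker keeps meeting new labels. Fix $\rho_c<\rho_1<\rho$ and put $v_1=v(\rho_1)>0$. Fix $\eps\in(0,1)$ and a large $n$, and run the walk at a density $\rho'$ close to $\rho$.

Consider the cells $\{kn\}\times[l\eps n,(l+1)\eps n)$. Call a cell \emph{bad} if some walk started in it has a displacement over time $n$ that differs from $vn$ by more than $3\eps n$. By the ordering of walks and Theorem \ref{thm:A}, this has probability $o_n(1)$ at density $\rho$. For fixed $n$ the probability is continuous in the density. So, given $\beta>0$, it is at most $\beta$ if $n$ is large and $\rho'$ is close enough to $\rho$.

Let $\Lambda_{k,l}$ be the set of labels that come within $2n$ of $l\eps n$ during $[kn,(k+1)n]$. Given all the clocks, cells with distinct $k$ and disjoint label sets are bad independently. The conditional probability for each cell depends only on the clocks in its own time interval. Hence, for any $b$ cells with distinct $k$,
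\begin{equation}\label{eq:peierls}
P(\text{all are bad and their label sets are disjoint})\le\beta^b .
\end{equation}

Let $\Lambda_k$ be the label set of the cell containing $X_{kn}$, for $k<M$. Call $k$ \emph{escaping} if
\begin{itemize}
\item[(a)] $X_{k'n}-X_{kn}\ge v_1(k'-k)n/4$ for all $k<k'\le M$;
\item[(b)] at all times $r\ge kn$, the labels in $\Lambda_k$ lie to the left of $X_{kn}+4n+v_1(r-kn)/8$.
\end{itemize}
If $k$ is escaping, then $\Lambda_k\cap\Lambda_{k'}=\emptyset$ for $k'\ge k+L$, where $L=\lceil64/v_1\rceil$.

Given $\cF_{kn}$, condition (b) fails with probability $o_n(1)$. For (a), take $t=Mn$. By Hoeffding's inequality, $\bar\eta_r$ is close to $\rho'$ on $[-2t,2t]$ at all integer times up to $t$, with probability tending to $1$. Lemmas \ref{lem:finite} and \ref{lem:scales} then show that, as $M\to\infty$, the expected fraction of increments $X_{(k+1)n}-X_{kn}$ smaller than $v_1n/2$ is $o_n(1)$. This is uniform in $\rho'$ near $\rho$. If (a) fails at $k$, such increments make up a fraction at least $v_1/6$ of some interval $[k,k')$. By the Hardy--Littlewood maximal inequality, the expected fraction of $k$ for which (a) fails is also $o_n(1)$. So for large $n$ and $M$, with probability at least $1/2$, at most $\eps M/2$ indices are not escaping.

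On this event, if the walk visits $\eps M$ bad cells, then $\eps M/(2L)$ of them have disjoint label sets. There are at most $(C/\eps)^M$ choices for the sequence of cells and for this subfamily. By \eqref{eq:peierls}, the probability is at most $(C/\eps)^M\beta^{\eps M/(2L)}$, which tends to $0$ if $\beta$ was chosen small enough. Thus $|X_{Mn}/(Mn)-v|\le5\eps$ with probability at least $1/3$ for large $M$. Theorem \ref{thm:A} gives $|v(\rho')-v|\le5\eps$. \qed

\end{document}
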